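\documentclass[aps,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Isospin-Violating Dark Matter and the Sun:\\ Limits for Any Halo and Any Mediator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound spin-independent dark matter scattering without fixing the ratio $f_n/f_p$, the shape of the halo velocity distribution, or the momentum dependence of the interaction. The earlier limits known to us fix at least two of the three. We show that, at a single value of the momentum transfer, light enough solar nuclei can capture every particle that is too slow for a xenon detector. This gives a finite limit for masses from 7\,GeV to 2\,TeV. For a 500\,GeV particle annihilating to $\tau$ leptons in equilibrium with capture, the proton and neutron cross sections, averaged over momentum transfers of 40--70\,MeV, are both below $7.7\times10^{-41}\,{\rm cm}^2$. We also characterize the best possible limit of this kind to within a factor of two.
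\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM) has so far been seen only through gravity. Searches for nuclear recoils~\cite{GW} now quote spin-independent (SI) limits as low as $2.2\times10^{-48}\,{\rm cm}^2$~\cite{LZ}. Such a number assumes equal couplings to protons and neutrons, a Maxwellian halo, and a contact interaction.

Each assumption can fail. Isospin-violating DM with $f_n/f_p\approx-0.7$ nearly decouples from xenon~\cite{IV,Feng}. Slow particles stay below the detector threshold. Light mediators or compositeness make the amplitude depend on the momentum transfer $q$~\cite{FFK,CPW}. If the isospin violation comes from two interfering mediators~\cite{DKS}, then $f_n/f_p$ itself depends on $q$.

A second probe is the neutrino flux from DM captured in the Sun~\cite{PS,Gould}. Chen and Zhang~\cite{CZ} observed that $f_n/f_p=-0.7$ suppresses capture far less than scattering on xenon, and used this to constrain annihilation into heavy flavors. Their limit, like the later ones of Refs.~\cite{Gao,SK}, is for a given ratio, a Maxwellian halo and a contact interaction.

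Subsequent work has removed one assumption at a time. Ferrer, Ibarra and Wild~\cite{FIW} removed the halo model by decomposing it into streams, the slow ones constrained by the Sun and the fast ones by direct detection. Their method has been optimized~\cite{IR} and applied to individual effective couplings~\cite{KKS} and to a massless mediator~\cite{Choi}. A related bound turns a recoil signal into a minimum capture rate~\cite{BHS}. These results need a specified interaction. Conversely, Refs.~\cite{Brenner} let the couplings interfere freely, and Tomar~\cite{Tomar} has recently added a mediator of given mass, but these results need a specified halo.

Here we remove all three assumptions together, allowing the proton and neutron amplitudes to be two arbitrary complex functions of $q$. Simply merging the earlier methods is not enough. They let the Sun and the detector probe different values of $q$, and an arbitrary function does not relate these values. We therefore compare the two at equal $q$, as Feldstein, Fitzpatrick and Katz did for terrestrial targets~\cite{FFK}.

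We keep the usual framework. Scattering is elastic and treated in the Born approximation, and the Sun and the Earth are optically thin. The halo is stationary, and the detector sees the same speeds as the Sun does at infinity. The DM annihilates, and we return to the asymmetric case at the end.

\section{Consequences of a common momentum transfer}

For a nucleus $i$ with mass $m_i$, $Z_i$ protons and $N_i$ neutrons, the SI cross section at relative speed $v$ is
\begin{equation}\label{xs}
\frac{d\sigma_i}{dq}=\frac{q\,F_i^2(q)\,|{\cal A}_i|^2}{2\mu_p^2v^2},\quad
{\cal A}_i=Z_ia_p(q)+N_ia_n(q).
\end{equation}
Here $\mu_i=m_\chi m_i/(m_\chi+m_i)$, and $a_{p,n}$ are arbitrary. For a contact interaction, $\sigma_{p,n}(q)\equiv|a_{p,n}(q)|^2$ are the usual nucleon cross sections and $a_n/a_p=f_n/f_p$. As in Ref.~\cite{CZ}, we take $F_i^2=e^{-q^2R_i^2/3}$ with $R_i=[0.9(Z_i+N_i)^{1/3}+0.3]$\,fm.

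A rate cannot bound an arbitrary function at a single point. We therefore bound its average over a window $W=[q_1,q_2]$ of width $\Delta q$,
\begin{equation}
\bar\sigma_{p,n}=\frac{1}{\Delta q}\int_W\sigma_{p,n}(q)\,dq .
\end{equation}

Consider a particle with speed $u$ far from the Sun, and let $\mu_*$ be its reduced mass with $^{129}$Xe. It can give momentum $q$ to this isotope, and to all heavier ones, if
\begin{equation}\label{fast}
u\geq u_*(q)\equiv\frac{q}{2\mu_*}.
\end{equation}
If it instead gives the same momentum to a solar nucleus at rest, it loses energy $q^2/2m_i$. It is then captured if
\begin{equation}\label{slow}
u<\frac{q}{\sqrt{m_\chi m_i}}.
\end{equation}
Both thresholds are proportional to $q$. Hence the two ranges cover all speeds, separately at each $q$, exactly when
\begin{equation}\label{overlap}
m_i\leq M_c\equiv\frac{4\mu_*^2}{m_\chi}.
\end{equation}
With $m_{\rm Xe}=120.05$\,GeV, this means $m_-\leq m_\chi\leq m_+$, where
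\begin{equation}
m_\pm=\frac{m_{\rm Xe}^2}{m_i}\left(1\pm\sqrt{1-m_i/m_{\rm Xe}}\right)^2 .
\end{equation}

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}
\hline
Nucleus & $^{16}$O & $^{28}$Si & $^{26}$Mg & $^{56}$Fe\\
\hline
$(Z_i,N_i)$ & (8,8) & (14,14) & (12,14) & (26,30)\\
$m_i$ [GeV] & 14.90 & 26.05 & 24.20 & 52.09\\
$m_-$ [GeV] & 4.0 & 7.4 & 6.8 & 17\\
$m_+$ [GeV] & 3600 & 1900 & 2100 & 840\\
Mass fraction [$10^{-3}$] & 5.7 & 0.6 & 0.08 & 1.1\\
${\cal N}_i$ [$10^{52}$] & 33 & 2.0 & 0.28 & 1.8\\
$\theta_i$ [km/s] & 91.9 & 69.5 & 72.1 & 49.1\\
\hline
\end{tabular}
\caption{The solar nuclei used here and the DM masses for which they satisfy Eq.~(\ref{overlap}). ${\cal N}_i$ counts the nuclei inside $0.4R_\odot$, and $\theta_i=\sqrt{1.4\,{\rm keV}/m_i}$.}
\label{nuclei}
\end{table}

Isospin violation can switch off any one nucleus, but not two with different $N/Z$. On the fast side, the xenon isotopes provide such a set~\cite{Feng}. On the slow side, Table~\ref{nuclei} shows that nuclei with $N=Z$ and with $N\neq Z$ satisfy Eq.~(\ref{overlap}) over more than two decades of DM mass.

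In this mass range, every combination of speed, momentum in the window and coupling ratio therefore produces either recoils or capture. The next section turns this observation into an inequality.

\section{Limits from the Sun and xenon}

Let $\nu$ be any probability distribution of speeds on $0<u\leq U$, with any angular dependence, and let $n_\chi=\rho_\chi/m_\chi$. For numerical values we take $U=800$\,km/s and $\rho_\chi=0.3\,{\rm GeV/cm}^3$. We write $s(q)$ for the unknown fraction of particles with $u<u_*(q)$.

\subsection{Capture rate}

The recoil energies of interest are not far above the solar temperature $T$, so we keep the thermal motion of the nuclei. At radius $r$ the DM speed is $w=(u^2+v_{\rm esc}^2)^{1/2}$, and its shell-averaged density is enhanced by $w/u$~\cite{Gould}.

A nucleus with velocity component $V$ along ${\bf q}$ gains energy $q^2/2m_i+qV$. The DM loses ${\bf q}\cdot{\bf w}-q^2/2m_\chi$. Integrating the energy-conserving delta function over the direction of ${\bf q}$ gives a factor $1/qw$, as for a nucleus at rest. For capture, the energy transfer must lie between $m_\chi u^2/2$ and its kinematic maximum $qw-q^2/2m_\chi$. Equivalently,
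\begin{equation}\label{Vrange}
\frac{m_\chi u^2}{2q}-\frac{q}{2m_i}<V<w-\frac{q}{2\mu_i}.
\end{equation}
Let $P_i(q,u,r)$ be the probability of this event, with $V$ a centered Gaussian of variance $T(r)/m_i$. For nuclear number densities $n_i(r)$, the capture rate is
\begin{equation}\label{C}
C_\odot=\frac{n_\chi}{2\mu_p^2}\int\!\frac{d\nu}{u}\int\! q\,dq\sum_iF_i^2|{\cal A}_i|^2\!\int\! d^3r\,n_iP_i .
\end{equation}
At $T=0$ this is the standard expression used in Ref.~\cite{CZ}.

Every term is non-negative. We keep only $q\in W$, speeds $u<u_*(q)$, and an inner region where $v_{\rm esc}\geq v_0$, containing ${\cal N}_i$ nuclei of species $i$. There the interval~(\ref{Vrange}) contains $(-\alpha_i,\beta_i)$, where
\begin{equation}
\alpha_i=\frac{q}{2m_i}\left(1-\frac{m_i}{M_c}\right),\qquad
\beta_i=v_0-\frac{q}{2\mu_i}.
\end{equation}
We use only nuclei that satisfy
\begin{equation}\label{cond}
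m_i<M_c,\qquad q_2<2\mu_iv_0,
\end{equation}
so that $\alpha_i,\beta_i>0$ throughout $W$.

The probability of an interval containing zero decreases with temperature, and $T<1.4$\,keV everywhere in the Sun. Thus
\begin{equation}
P_i\geq p_i(q)\equiv\Phi(\alpha_i/\theta_i)+\Phi(\beta_i/\theta_i)-1>0,
\end{equation}
where $\Phi$ is the standard normal distribution function and $\theta_i$ is given in Table~\ref{nuclei}. The region $-\alpha_i(q)<V<\beta_i(q)$ is convex in $(q,V)$, so $p_i$ is log-concave by Pr\'ekopa's theorem~\cite{Prekopa}. The product $F_i^2p_i$ is then also log-concave, and its minimum on $W$ is at an endpoint:
\begin{equation}\label{h}
F_i^2P_i\geq h_i\equiv\min_{q\in\{q_1,q_2\}}F_i^2(q)\,p_i(q).
\end{equation}

Now choose two such nuclei, with $N_1=Z_1$ and $N_2>Z_2$. At each $q$,
\begin{align}
(N_2-Z_2)\,a_p&=(N_2/Z_1){\cal A}_1-{\cal A}_2,\nonumber\\
(N_2-Z_2)\,a_n&={\cal A}_2-(Z_2/Z_1){\cal A}_1 .
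\end{align}
The Cauchy--Schwarz inequality, together with $Z_2<N_2$, gives
\begin{equation}
{\cal N}_1h_1|{\cal A}_1|^2+{\cal N}_2h_2|{\cal A}_2|^2\geq K_\odot\,\sigma_{p,n}(q),
\end{equation}
where
\begin{equation}\label{K}
K_\odot=(N_2-Z_2)^2\left[\frac{N_2^2}{Z_1^2\,{\cal N}_1h_1}+\frac{1}{{\cal N}_2h_2}\right]^{-1}.
\end{equation}
The particles we kept have $q/u>2\mu_*$, so Eq.~(\ref{C}) yields
\begin{equation}\label{Cbound}
C_\odot\geq\frac{n_\chi\mu_*K_\odot}{\mu_p^2}\int_W\sigma_{p,n}(q)\,s(q)\,dq .
\end{equation}

\subsection{Recoil rate in xenon}

Let ${\cal E}$ be the number of xenon nuclei times the live time, $y_j$ the isotopic abundances, and $\epsilon_j(q)$ the efficiencies. The expected number of signal events is
\begin{equation}\label{Nev}
N_{\rm ev}=\frac{n_\chi{\cal E}}{2\mu_p^2}\int\!\frac{d\nu}{u}\sum_jy_j\int_0^{2\mu_ju}\!\!q\,dq\,\epsilon_jF_j^2|{\cal A}_j|^2 .
\end{equation}
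We keep $q\in W$, speeds $u\geq u_*(q)$, and the isotopes with mass numbers $129$, $130$, $131$, $132$, $134$, $136$. Their abundances are $26.40$, $4.07$, $21.23$, $26.91$, $10.44$ and $8.86\%$.

The moments $t_k=\sum_jy_jN_j^k$ satisfy $t_0=0.979$, $t_2=5880$ and $t_0t_2-t_1^2=4.217$. Minimizing over complex $a_n$ gives
\begin{equation}
\sum_jy_j|{\cal A}_j|^2\geq54^2\,\frac{t_0t_2-t_1^2}{t_2}\,\sigma_p(q)\geq2.09\,\sigma_p(q).
\end{equation}
Minimizing over $a_p$ instead gives $(t_2-t_1^2/t_0)\sigma_n\geq4.3\,\sigma_n$, so the constant $2.09$ serves for both nucleons.

All our windows lie between 30 and 70\,MeV. There $qF_j^2\geq24.8$\,MeV, again by log-concavity and the endpoint values. If $\epsilon_j\geq\epsilon$ on $W$, then
\begin{equation}\label{Nbound}
N_{\rm ev}\geq\frac{n_\chi K_{\rm Xe}}{2\mu_p^2U}\int_W\sigma_{p,n}(q)\,[1-s(q)]\,dq,
\end{equation}
with $K_{\rm Xe}=51.8\,{\rm MeV}\times\epsilon\,{\cal E}$.

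The halo enters Eqs.~(\ref{Cbound}) and (\ref{Nbound}) only through $s(q)$, which cancels when the two integrals are added. If experiments require $C_\odot\leq C_{\max}$ and $N_{\rm ev}\leq N_{\max}$, we obtain our main result,
\begin{gather}
\bar\sigma_p,\ \bar\sigma_n\ \leq\ \sigma_\odot+\sigma_{\rm Xe},\label{main}\\
\sigma_\odot=\frac{\mu_p^2\,C_{\max}}{n_\chi\mu_*K_\odot\Delta q},\qquad
\sigma_{\rm Xe}=\frac{2\mu_p^2\,U N_{\max}}{n_\chi K_{\rm Xe}\Delta q}.\nonumber
\end{gather}
\emph{It holds for every distribution $\nu$ and all functions $a_p(q)$, $a_n(q)$, provided the two solar nuclei satisfy Eq.~(\ref{cond}).}

The central escape speed exceeds 1380\,km/s, so we may choose $v_0=1300$\,km/s. For $W=[30,40]$\,MeV, the pair $^{16}$O, $^{26}$Mg then satisfies Eq.~(\ref{cond}) for all masses from 7\,GeV to 2.1\,TeV. The limit is finite throughout this range.

\subsection{Annihilation and neutrino limits}

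\begin{table*}[t]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$m_\chi$ [GeV] & $W$ [MeV] & Nuclei 1, 2 & $\mu_*$ [GeV] & $h_1$ & $h_2$ & $K_\odot$ & $C_{\max}$ [s$^{-1}$] & $\sigma_\odot$ & $\sigma_{\rm Xe}$ & Limit on $\bar\sigma_{p,n}$\\
\hline
10 & 30--40 & Si, Mg & 9.23 & 0.55 & 0.53 & $5.2\times10^{51}$ & $1.3\times10^{24}$ & $2.3\times10^{4}$ & 0.15 & $2.3\times10^{4}$\\
20 & 30--40 & O, Fe & 17.1 & 0.89 & 0.49 & $9.9\times10^{52}$ & $5.4\times10^{23}$ & 570 & 0.29 & 570\\
100 & 40--70 & O, Fe & 54.6 & 0.63 & 0.54 & $9.3\times10^{52}$ & $7.2\times10^{21}$ & 4.6 & 0.10 & 4.7\\
250 & 40--70 & O, Fe & 81.1 & 0.72 & 0.54 & $9.8\times10^{52}$ & $1.2\times10^{21}$ & 1.3 & 0.24 & 1.6\\
500 & 40--70 & O, Fe & 96.8 & 0.73 & 0.49 & $9.3\times10^{52}$ & $1.6\times10^{20}$ & 0.29 & 0.48 & 0.77\\
1000 & 40--70 & O, Mg & 107 & 0.74 & 0.68 & $7.4\times10^{51}$ & $5.7\times10^{19}$ & 2.4 & 0.96 & 3.4\\
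\hline
\end{tabular}
\caption{Limits for any halo, coupling ratio and momentum dependence, assuming annihilation to $\tau^+\tau^-$. Cross sections are in units of $10^{-40}\,{\rm cm}^2$. The neutrino and xenon constraints are each imposed at 90\% confidence. The entries $h_i$ and $K_\odot$ are rounded down and the limits up.}
\label{limits}
\end{table*}

The annihilation rate is $\Gamma=\frac12C_\odot\tanh^2(t_\odot\sqrt{C_\odot C_A})$, where $t_\odot$ is the solar age and $C_A=\langle\sigma v\rangle/V_{\rm eff}$. Like Refs.~\cite{CZ,FIW,KKS,Tomar}, we assume equilibrium, so that $C_{\max}=2\Gamma_{\max}$.

For a thermalized population, $V_{\rm eff}\approx2\times10^{26}\,{\rm cm}^3({\rm TeV}/m_\chi)^{3/2}$~\cite{CZ}. With $\langle\sigma v\rangle=3\times10^{-26}\,{\rm cm^3/s}$, the argument of the hyperbolic tangent then exceeds 10 at every $C_{\max}$ used below. We have not proved thermalization for every interaction. It enters only through the value of $C_{\max}$.

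We consider annihilation to $\tau^+\tau^-$. At 10 and 20\,GeV, Super-Kamiokande quotes $5.95\times10^{-5}$ and $4.47\times10^{-5}$\,pb for $f_n/f_p=-0.7$~\cite{SK}. Multiplying by the capture coefficients $2.1\times10^{28}$ and $1.2\times10^{28}\,{\rm s^{-1}pb^{-1}}$~\cite{Gao} undoes the model dependence and gives $C_{\max}$. At higher masses we use the annihilation rates tabulated by IceCube~\cite{IC3}.

For xenon we use a plain event count, which needs no assumed spectrum. XENON1T saw two events in the reference region of its inner 0.9\,t in 278.8 days~\cite{X1T}. With no background subtraction, $N_{\max}=5.32$. This region holds a little under half of the detected recoils. We adopt the conservative floors $\epsilon=0.2$ for 40--70\,MeV (6.3--20\,keV) and $\epsilon=0.04$ for 30--40\,MeV (3.6--6.7\,keV).

The efficiency-corrected rates are then below ${\cal R}=40$ and $200$ events per tonne-year, respectively. Using $\mu_p<m_p$,
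\begin{equation}\label{sXe}
\sigma_{\rm Xe}\leq2.4\times10^{-43}\,{\rm cm}^2\;{\cal R}\,\frac{m_\chi}{100\,{\rm GeV}}\,\frac{30\,{\rm MeV}}{\Delta q}.
\end{equation}

For the Sun we use the region $r<0.4R_\odot$, which holds more than 78\% of its mass~\cite{BSB}. Even if the remaining mass sat at the surface, we would have $v_{\rm esc}^2\geq(0.78/0.4+0.22)(617.5\,{\rm km/s})^2$ in this region. We can thus take $v_0=900$\,km/s. The mass fractions in Table~\ref{nuclei} are photospheric values~\cite{AGSS}, rounded down. Gravitational settling makes the interior values larger.

Table~\ref{limits} follows by direct substitution. For example, $m_\chi=500$\,GeV gives $M_c=75.0$\,GeV, and both minima in Eq.~(\ref{h}) are at 70\,MeV. There iron has $F^2=0.556$ and $\alpha/\theta=1.25$, while oxygen has $F^2=0.758$ and $\beta/\theta=1.90$. The other two Gaussian tails are negligible. Equations~(\ref{K}) and (\ref{main}) give
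\begin{equation}
\bar\sigma_p,\ \bar\sigma_n\leq7.7\times10^{-41}\,{\rm cm}^2 .
\end{equation}
The limit is linear in $C_{\max}$ and ${\cal R}$. Other annihilation channels, and rate limits extracted from the larger LZ~\cite{LZ} and IceCube~\cite{IC10} data sets, can be included by rescaling.

At the low masses studied in Ref.~\cite{CZ}, a mild condition gives a much stronger result. Suppose $\sigma_p(q)$ is non-increasing, as for a contact interaction or a single Yukawa mediator of any mass. The function $a_n(q)$ remains arbitrary. Hydrogen scatters only below our windows, where now $\sigma_p(q)\geq\bar\sigma_p$. At $T=0$ and with $F_{\rm H}=1$, its term in Eq.~(\ref{C}) gives
\begin{equation}
C_\odot\geq n_\chi{\cal N}_{\rm H}\,\bar\sigma_p\int_{u<u_2}\!d\nu\,\frac{\langle v_{\rm esc}^2\rangle-bu^2}{u},
\end{equation}
where $u_2=u_*(q_2)$ and $b=(m_\chi-m_p)^2/4m_\chi m_p$. The integrand decreases with $u$, and Eq.~(\ref{Nbound}) covers all particles with $u\geq u_2$. Whenever the denominator is positive, it follows that
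\begin{equation}\label{hyd}
\bar\sigma_p\leq\frac{C_{\max}\,u_2}{n_\chi{\cal N}_{\rm H}\left(\langle v_{\rm esc}^2\rangle-bu_2^2\right)}+\sigma_{\rm Xe}.
\end{equation}

Over the whole Sun, ${\cal N}_{\rm H}=8.1\times10^{56}$ and $\langle v_{\rm esc}^2\rangle=3.15\,(617.5\,{\rm km/s})^2$~\cite{Baum}. With $W=[30,33]$\,MeV we find $5.5\times10^{-40}\,{\rm cm}^2$ at 10\,GeV and $2.6\times10^{-40}\,{\rm cm}^2$ at 20\,GeV. These hold for every halo and every $f_n/f_p$. They are within a factor of ten of the Super-Kamiokande limits for a Maxwellian halo and $f_n/f_p=-0.7$.

\subsection{Sharpness and scope}

For a specified halo or interaction, dedicated analyses~\cite{KKS,Tomar} give smaller numbers than Table~\ref{limits}. We now show that much of this difference is unavoidable.

Equations~(\ref{C}) and (\ref{Nev}) define a positive semidefinite $2\times2$ matrix $G(q,u)$ through
\begin{equation}\label{G}
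\frac{C_\odot}{C_{\max}}+\frac{N_{\rm ev}}{N_{\max}}=\int d\nu\int dq\;a^\dagger G\,a,
\end{equation}
where $a=(a_p,a_n)^T$. Let $g(q,u)$ be the minimum of $a^\dagger Ga$ over $a_n$ at $a_p=1$, and let $\gamma=\inf_u\operatorname*{ess\,inf}_{q\in W}g$. The supremum $\bar\sigma_p^{\rm opt}$ of $\bar\sigma_p$ over all models allowed by both experiments obeys
\begin{equation}\label{opt}
\frac{1}{\gamma\Delta q}\leq\bar\sigma_p^{\rm opt}\leq\frac{2}{\gamma\Delta q}.
\end{equation}

For the upper bound, note that Eq.~(\ref{G}) is at least $\gamma\Delta q\,\bar\sigma_p$, and at most 2 in an allowed model. For the lower bound, fix $\gamma'>\gamma$ and choose a speed $u$ for which $g<\gamma'$ on a subset of $W$ of positive measure. Put all particles at that speed. Take $a$ to be the minimizing vector on the subset and zero elsewhere, normalized so that $\bar\sigma_p=1/\gamma'\Delta q$. Then Eq.~(\ref{G}) is at most 1, so the model is allowed. Letting $\gamma'\to\gamma$ proves Eq.~(\ref{opt}). The neutron case is the same.

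An explicit model shows how close Table~\ref{limits} is to the optimum. Take $a_n=-a_p$, concentrated just below $q=70$\,MeV, and a single speed just under the threshold of $^{136}$Xe. Then $N_{\rm ev}=0$ and nuclei with $N=Z$ decouple. Hydrogen and $^3$He would need thermal fluctuations beyond ten standard deviations and are negligible. Setting $P_i\leq1$ for all other nuclei gives
\begin{equation}
C_\odot\leq\frac{n_\chi\mu_{136}\,\Delta q\,\bar\sigma_p}{\mu_p^2}\sum_i{\cal N}_i^{\rm tot}(N_i-Z_i)^2F_i^2,
\end{equation}
where ${\cal N}_i^{\rm tot}$ refers to the whole Sun.

With a mass fraction as high as $1.4\times10^{-3}$, $^{56}$Fe contributes $2.7\times10^{53}$ to the sum. The other isotopes~\cite{AGSS} add about a third as much, so the sum is below $4\times10^{53}$. Values $\bar\sigma_p=1.0\times10^{-40}$, $2.8\times10^{-41}$ and $6.4\times10^{-42}\,{\rm cm}^2$ are therefore allowed at 100, 250 and 500\,GeV. Our limits exceed these by factors of about 5, 6 and 12. No increase in xenon exposure can exclude these models.

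An upper end to the mass range is also unavoidable at $T=0$. For $m_\chi>10$\,TeV we have $4\mu_{136}^2/m_\chi<6.5$\,GeV. This is below the mass of every solar nucleus with $N\neq Z$ except hydrogen and $^3$He, and those two cannot absorb $q\geq40$\,MeV. On a short enough interval of $q$ in 40--70\,MeV, one speed is then too slow for xenon and too fast for capture on any of these nuclei. With $a_n=-a_p$ supported on that interval, both signals vanish and no limit exists.

Two of our assumptions are easy to relax. First, the Earth's orbital velocity ${\bf v}_\oplus$ reverses in six months, and $|{\bf u}+{\bf v}_\oplus|^2+|{\bf u}-{\bf v}_\oplus|^2\geq2u^2$. The laboratory speed is thus at least $u$ for half of the year. For an exposure spread evenly over the year, including this motion multiplies $\sigma_{\rm Xe}$ by at most $2(1+v_\oplus/U)\approx2.1$.

Second, in the effective theory of one-body interactions, the SI operator ${\cal O}_1$ interferes only with the spin-orbit operator ${\cal O}_3$~\cite{AFH}. Any combination of the other operators adds non-negative terms to both rates and leaves Eq.~(\ref{main}) intact.

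The exceptions noted in Ref.~\cite{CZ} remain. Annihilation into light flavors allows a much larger $C_{\max}$, and fully asymmetric DM gives no neutrino constraint. In these cases Eq.~(\ref{main}) still holds with the actual capture rate in place of $C_{\max}$.

\section{Conclusion}

We have shown that solar capture and xenon detectors are complementary at each momentum transfer separately, whenever two solar nuclei with different $N/Z$ can absorb that momentum and are lighter than $4\mu_*^2/m_\chi$. This extends the solar constraint on isospin-violating DM to all coupling ratios, velocity distributions and momentum dependences at once, for masses from 7\,GeV to 2\,TeV. For annihilation to $\tau$ leptons, the averaged proton and neutron cross sections are below $(0.8\text{--}5)\times10^{-40}\,{\rm cm}^2$ at the tabulated masses from 100\,GeV to 1\,TeV. Slow particles with $f_n=-f_p$ set a floor on such limits that better neutrino data can lower and more xenon exposure cannot.

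\end{document}
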